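\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Calibration and atom counting below the 50\% efficiency threshold of a single atom detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the efficiency $\eta$ of an ion detector sets no threshold for sub-Poissonian atom counting if the atoms do not ionize independently. When Rydberg blockade releases exactly one atom per cycle, the last count gives the atom number $N$ with a variance below $(1-\eta)/\eta^2$ for every $N$. For a chip detector with $\eta=47.8\%$ this is an uncertainty of 1.5 atoms, and the same data calibrate the detector without electron coincidences. We find the optimal variance per atom when cycles can fail. For continuous ionization of $n$ atoms at a rate proportional to $n^\alpha$, we prove that the threshold is $\eta=2\alpha/(1+\alpha)^2$, so that the familiar 50\% is the worst case.
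\end{abstract}

\maketitle

\section{Introduction}

Many experiments on small ultracold samples end with a measurement of the atom number $N$. Number squeezing becomes directly visible when the mean square error of this measurement is below $N$, and interferometry near the Heisenberg limit needs an error of about one atom. On atom chips \cite{fortagh}, ionization is an attractive readout because it is fast and local.

Stibor \emph{et al.} built an ion detector for this geometry and calibrated it with electron-ion coincidences, obtaining $\eta=47.8\pm2.6\%$ \cite{stibor}. If $K$ ions are counted, the usual estimate $K/\eta$ has the variance
\begin{equation}\label{eq:binom}
N(1-\eta)/\eta ,
\end{equation}
which is sub-Poissonian only for $\eta>50\%$ \cite{campey}. Later work raised $\eta$. The highest value known to us is that of Henkel \emph{et al.}, who registered the ion or the electron with a probability of 99.1\% \cite{henkel}. Equation~(\ref{eq:binom}) still grows with $N$. So does the noise of fluorescence counting in a magneto-optical trap, which reaches one atom at $N=1200$ \cite{hume}.

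Rydberg blockade \cite{saffman} allows atoms to be removed singly. Beterov \emph{et al.} proposed adiabatic passage to excite one atom from a sample of unknown size \cite{beterov}, and Ates \emph{et al.} proposed cycles of excitation and ionization as a single ion source \cite{ates}. Blockade-controlled ejection also serves to prepare single atoms in tweezers \cite{li}. Closest to our aim, Petrosyan and Nikolopoulos showed numerically that collective Rabi pulses of calibrated area, combined with feedback, estimate $N$ to better than $\sqrt N$ even with imperfect detection \cite{petrosyan}. Counting by repeated subtraction is known for the phonons of a trapped ion \cite{an}, and estimating a population from the largest observed serial number is classical \cite{goodman}.

In this paper we combine one-by-one removal with the timing of the ion counts. We obtain a counting error that is independent of $N$ at any detector efficiency, without feedback or prior knowledge of $N$, and a calibration that needs no second detector. For unreliable cycles and for continuous ionization we give explicit estimators and prove that no other analysis of the data has a smaller variance per atom. These exact limits are, to our knowledge, new. The work is theoretical, and we report no new measurement of $\eta$.

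\section{Ion detection scheme}

The trap initially holds $N$ atoms and is emptied by ionization. While $n$ atoms remain, a time $\tau_n$ passes before the next one is removed. We set $B_n=1$ if this atom produces a count and $B_n=0$ otherwise. All $\tau_n$ and $B_n$ are independent, and $\av{B_n}=\eta$ with $0<\eta<1$. The efficiency $\eta$ includes the ionization yield of a removed atom. We abbreviate
\[
r=1-\eta,\qquad \|X\|=\av{X^2}^{1/2}.
\]
The record of a run is the list of count times. It contains $K$ counts, the last of which occurs at time $L$ ($L=0$ if $K=0$). After the last count, $M$ atoms leave unseen, with $P(M\ge m)=r^m$ for $m\le N$.

In \emph{pulsed ionization} the sample lies within one blockade volume and time is measured in cycles. In each cycle a laser is swept across a Rydberg resonance, and the excited atom is then ionized and extracted. In the geometry of Ref.~\cite{stibor} this could be done by pulsing the extraction electrode, since 40~V across 1.6~mm exceeds the classical ionization field for effective principal quantum numbers above 34.

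For complete blockade and frozen atoms, the sweep couples the ground state $|0\rangle$ only to the states $|j\rangle$ in which atom $j$ is excited:
\[
\frac{H}{\hbar}=\sum_{j=1}^n\Big[(\delta_j-vt)|j\rangle\langle j|
+\frac12\big(\Omega_j|j\rangle\langle0|+\mathrm{h.c.}\big)\Big].
\]
Here $v>0$ is the chirp rate and the $\delta_j$ are level shifts. This is the model solved by Demkov and Osherov \cite{demkov}. After a complete sweep the probability of remaining in $|0\rangle$ is exactly $\exp(-\pi\sum_j|\Omega_j|^2/2v)$, whatever the $\delta_j$. Static Stark shifts near the chip therefore drop out. We take $|\Omega_j|=\Omega$ and allow for an additional, number independent failure probability $1-p$. A cycle then removes one atom with probability
\begin{equation}\label{eq:pn}
p_n=p\,(1-s^n),\qquad s=e^{-\pi\Omega^2/2v},
\end{equation}
and otherwise removes none. We call the case $p=1$, $s=0$ a perfect clock.

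In \emph{continuous ionization} the $\tau_n$ are exponentially distributed with rates
\begin{equation}\label{eq:rate}
\lambda_n=\gamma n^\alpha,\qquad \alpha\ge0 .
\end{equation}
Independent atoms have $\alpha=1$, and a saturated blockaded source has $\alpha=0$. In the Thomas-Fermi approximation \cite{dalfovo}, a harmonically trapped condensate that is slowly depleted at its center has $\alpha=2/5$. If it is depleted along a narrow beam through the center, $\alpha=3/5$.

\section{Detector calibration}

In the coincidence method, a detected electron certifies that an ion was produced. With a perfect clock, a count certifies that every earlier cycle produced an ion, because the trap was not yet empty. The event $L=l$ means that cycle $l$ gave a count and no later cycle did, so it is independent of the first $l-1$ cycles. Given $L\ge1$, the number $K-1$ is thus exactly binomial with $L-1$ trials and success probability $\eta$, for every $N$. Summing over runs with at least one count gives
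\begin{equation}\label{eq:cal}
\hat\eta=\frac{\sum(K-1)}{\sum(L-1)},\qquad
\mathrm{Var}\,\hat\eta=\frac{\eta r}{\sum(L-1)} .
\end{equation}
Conditional on the values of $L$, this estimate is unbiased and exact binomial confidence intervals apply. The atom number may be unknown and may vary between runs.

Since $L=N-M$ and $\av M\le r/\eta$, a run supplies on average at least $N-1/\eta$ trials. The coincidence method supplies $\eta_eN$, where $\eta_e$ is the electron efficiency, which is fewer once $N(1-\eta_e)>1/\eta$. For $\eta=47.8\%$, one hundred runs of one hundred atoms give a standard error of 0.5 percentage points.

For $p=1$ and $s>0$, one discards the last $m$ counts and replaces $L$ by the cycle $L_m$ of the $m$th count from the end. For a perfect clock the argument above makes $K-m$ binomial with $L_m-1$ trials. The actual data agree with those of a perfect clock unless a cycle fails while at least $m$ atoms remain. This has probability at most $\sum_{n\ge m}s^n=s^m/(1-s)$ per run. For $p<1$ the fraction of cycles with a count measures the product $p\eta$, and one of the two factors must be found separately.

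\section{Results}

\subsection{Pulsed ionization}

We first take $s=0$ and $0<p\le1$. A cycle without a count has removed an atom with probability
\[
q=\frac{pr}{1-p\eta},
\]
provided the trap was not empty. This suggests the estimate
\begin{equation}\label{eq:est}
\hat N=K+q(L-K)+\frac{qr}{p\eta},
\end{equation}
with $\hat N=0$ if $K=0$. It is unbiased for every $N$, and
\begin{equation}\label{eq:main}
\mathrm{Var}\,\hat N\le F_pN+\frac{r}{\eta^2},\qquad
F_p=\frac{(1-p)r}{1-p\eta}.
\end{equation}

To show this, let $\hat N_n$ be Eq.~(\ref{eq:est}) evaluated on the part of the record that begins when $n$ atoms remain, so that $\hat N_0=0$. The time $\tau_n$ is geometric, with mean $1/p$ and variance $(1-p)/p^2$. If at least one of $B_1,\dots,B_{n-1}$ equals one, then
\begin{equation}\label{eq:inc}
\hat N_n-\hat N_{n-1}=(1-q)B_n+q\tau_n .
\end{equation}
Using $1-q=(1-p)/(1-p\eta)$, this increment has the mean $(1-q)\eta+q/p=1$ and the variance
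\[
(1-q)^2\eta r+q^2(1-p)/p^2=F_p .
\]
In the remaining case, which has probability $r^{n-1}$, the increment is $B_n[1-q+q\tau_n+qr/p\eta]$. The bracket has the mean $1/\eta$, so this increment also has mean one. Its variance is
\[
V=\frac r\eta+\frac{\eta r}{1-p\eta}F_p\le\frac r\eta+F_p .
\]
Each increment has mean one given all variables of lower index. Hence $\av{\hat N}=N$, the increments are uncorrelated, and
\[
\mathrm{Var}\,\hat N=F_pN+(V-F_p)\frac{1-r^N}{\eta},
\]
which implies Eq.~(\ref{eq:main}).

For a perfect clock the estimate is $\hat N=L+r/\eta$, and
\begin{equation}\label{eq:perfect}
\mathrm{Var}\,\hat N=\frac{r(1-r^N)}{\eta^2}<\frac{1-\eta}{\eta^2}.
\end{equation}
Only the ions missed after the last count contribute to the error. For $p<1$ we have
\begin{equation}\label{eq:add}
\frac1{F_p}=\frac{\eta}{1-\eta}+\frac1{1-p}.
\end{equation}
The first term is the inverse of the variance per atom in Eq.~(\ref{eq:binom}), and the second is supplied by the clock. Thus $F_p$ is always below the binomial value, and it is below one for every $\eta$ and $p$.

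A finite sweep rate, $0<s<1$, adds an error that does not grow with $N$. Regard a cycle as two independent trials with probabilities $p$ and $1-s^n$, both of which must succeed. Write $\tau_n=\tau_n^0+D_n$, where $\tau_n^0$ is the waiting time for the first trial alone. The $\tau_n^0$ describe the case $s=0$. The delays $D_n$ are independent, with $\av{D_n}=s^n/p_n$ and $\av{D_n^2}\le2s^n/p_n^2$. They change $\hat N$ by at most $D=\sum_nD_n$. With $p_n\ge p(1-s)$ we find
\[
\av{D^2}\le\Big(\sum_n\frac{s^n}{p_n}\Big)^2+\sum_n\frac{2s^n}{p_n^2}
\le\frac{2s}{p^2(1-s)^4},
\]
and therefore
\begin{equation}\label{eq:sweep}
\|\hat N-N\|\le\sqrt{F_pN+\frac r{\eta^2}}+\frac{\sqrt{2s}}{p(1-s)^2}.
\end{equation}
For $p=1$ and $s=0.01$ the last term is below 0.15 atoms.

\subsection{Precision limit for pulsed ionization}

For $s=0$ the coefficient $F_p$ cannot be reduced by any estimator, biased or not. For a perfect clock the same holds for the constant $r/\eta^2$.

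To prove this, draw $N\ge0$ from the distribution $(1-z)z^N$, whose mean is $\bar N=z/(1-z)$. Given a record, write $N=K+j+M$, where $j$ of the $L-K$ empty cycles before the last count removed an atom. The joint probability of the record, $j$ and $M$ is
\[
(1-z)(p\eta z)^K\binom{L-K}{j}(prz)^j(1-p)^{L-K-j}(rz)^M .
\]
Given the record, $j$ and $M$ are therefore independent. The first is binomial with parameter $q_z=prz/(1-p+prz)$, and the second is geometric with ratio $rz$. The mean square error of any estimator, averaged over $N$, is at least the mean conditional variance
\begin{equation}\label{eq:bayes}
\av{L-K}\,q_z(1-q_z)+\frac{rz}{(1-rz)^2}.
\end{equation}
Here $\av{L-K}=\bar N(1/p-\eta)-\av M/p$, and $\av M\le r/\eta$. As $z\to1$, the ratio of Eq.~(\ref{eq:bayes}) to $\bar N$ tends to $(1/p-\eta)q(1-q)=F_p$. A bound $F'N+\mathrm{const}$ with $F'<F_p$ thus cannot hold for all $N$. For $p=1$ we have $q_z=1$, and Eq.~(\ref{eq:bayes}) tends to $r/\eta^2$.

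\subsection{Continuous ionization}

For the rates of Eq.~(\ref{eq:rate}), with $\gamma$, $\alpha$ and $\eta$ known, the smallest attainable mean square error per atom at large $N$ is
\begin{equation}\label{eq:Fa}
F_\alpha=\frac{2r}{1-2\alpha r+\sqrt{1-4r\alpha(1-\alpha)}} .
\end{equation}
We construct an estimator that attains this value here, and prove the lower bound in the next subsection.

The number $F=F_\alpha$ is the only positive root of
\begin{equation}\label{eq:Q}
Q(F)=\eta\alpha^2F^2+(1-2\alpha r)F-r .
\end{equation}
Since $Q(0)<0$ and $Q(r/\eta)=r^2(1-\alpha)^2/\eta$, it is below the binomial value $r/\eta$ for every $\alpha\ne1$. Since $Q(1)=\eta(1+\alpha)^2-2\alpha$, we have $F_\alpha<1$ exactly when
\begin{equation}\label{eq:thr}
\eta>\frac{2\alpha}{(1+\alpha)^2}.
\end{equation}
The right side takes its maximum, 50\%, at $\alpha=1$. For $\eta=47.8\%$ the binomial value is 1.09, whereas $F_\alpha=0.97$, $0.81$ and $0.52$ for $\alpha=3/5$, $2/5$ and $0$.

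Let $x(t)$ be the number of counts later than $t$, divided by $\eta$, and let $x_0=K/\eta$. We set $b=r-\eta\alpha F$ and
\begin{equation}\label{eq:est2}
\hat N=x_0+b\Big[\gamma x_0^{\alpha b}\!\int_0^L\! x(t)^{\alpha(1-b)}dt-\frac{x_0}{1-\alpha b}\Big],
\end{equation}
again with $\hat N=0$ if $K=0$. From $Q(F)=0$ one finds
\begin{equation}\label{eq:id}
F(1-2\alpha b)=r+\eta\alpha^2F^2=b^2+(1-b)^2\frac r\eta .
\end{equation}
In particular $\beta=-\alpha b$ exceeds $-1/2$. We also put $\kappa=\alpha(1-b)=\alpha+\beta\ge0$.

The variables $E_n=\lambda_n\tau_n$ are exponential with mean one. Define $u_n=B_n/\eta-1$, $\zeta_n=\sum_{m\le n}u_m$ and $y_n=1+\zeta_n/n$. While $n$ atoms remain, $x(t)=ny_n$. Therefore
\[
Z\equiv\gamma\int_0^Lx^\kappa dt=\sum_{n=1}^Nn^\beta E_n\,y_n^\kappa ,
\]
where terms with $y_n=0$ are omitted. We have $y_n^\kappa=1+\kappa\zeta_n/n+R_n$ with $\|R_n\|=O(1/n)$. For $|y_n-1|\le1/2$ this follows from Taylor's theorem and $\av{\zeta_n^4}=O(n^2)$. The opposite case is exponentially rare by Hoeffding's inequality \cite{hoeffding}, and $y_n\le1/\eta$. With remainders measured in the norm $\|\cdot\|$, it follows that
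\begin{align*}
N^{-\beta}Z&=\frac N{1+\beta}+U+o(\sqrt N),\\
U&=N^{-\beta}\sum_{n=1}^N\big[n^\beta(E_n-1)+\kappa n^{\beta-1}\zeta_n\big].
\end{align*}
Three terms were dropped. Replacing $\sum n^\beta$ by $N^{1+\beta}/(1+\beta)$ costs $O(1+N^{-\beta})$. The $R_n$ contribute $O(N^{-\beta}\sum n^{\beta-1})$. The products $\zeta_n(E_n-1)$ are uncorrelated and contribute $O(N^{-\beta}[\sum n^{2\beta-1}]^{1/2})$. All three are $o(\sqrt N)$ because $\beta>-1/2$, and for the same reason $\|U\|=O(\sqrt N)$.

The event $|\zeta_N|>N^{2/3}$ has probability at most $2\exp(-2\eta^2N^{1/3})$. It is negligible because the fourth moments of all quantities involved are bounded by powers of $N$. Outside this event,
\[
x_0^{-\beta}=N^{-\beta}\big[1-\beta\zeta_N/N+O(N^{-2/3})\big].
\]
With $x_0=N+\zeta_N$, the bracket in Eq.~(\ref{eq:est2}) becomes $U-\zeta_N+o(\sqrt N)$. Summation by parts gives
\[
\zeta_N-\beta N^{-\beta}\sum_nn^{\beta-1}\zeta_n=\sum_n\Big(\frac nN\Big)^\beta u_n+o(\sqrt N).
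\]
Using $b\kappa=-\beta(1-b)$ we arrive at
\[
\hat N-N=\sum_{n=1}^N\Big(\frac nN\Big)^\beta\big[b(E_n-1)+(1-b)u_n\big]+o(\sqrt N).
\]
The summands are independent with mean zero, and $\av{u_n^2}=r/\eta$. Hence
\[
\frac{\|\hat N-N\|^2}{N}\to\frac{b^2+(1-b)^2r/\eta}{1+2\beta}=F_\alpha ,
\]
where the last step is Eq.~(\ref{eq:id}).

\subsection{Precision limit for continuous ionization}

We use a Cauchy-Schwarz argument of the Chapman-Robbins type \cite{chapman}. The likelihood of a record is unwieldy, so we instead construct a weight that turns the statistics of $N$ atoms into those of $N-1$ atoms. For $n\ge2$ let $\ell_n=\lambda_{n-1}/\lambda_n$, choose any numbers $a_n>1/2$, and define
\begin{equation}\label{eq:W}
W_n=e^{(1-a_n)E_n}\Big[(a_n-\ell_n)\frac{1-B_n}{r}+\ell_nW_{n-1}\Big],
\end{equation}
starting from $W_1=(1-B_1)/r$. The weights may be negative. We claim that for every function $f$ of the record with finite variance,
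\begin{equation}\label{eq:shift}
\av{fW_n}_n=\av f_{n-1},
\end{equation}
where the subscript on the average is the initial atom number.

For $n=1$ the weight selects the empty record, as required. For $n\ge2$ we proceed by induction and write $a=a_n$, $\ell=\ell_n$. The exponential factor changes the rate of the first waiting time from $\lambda_n$ to $a\lambda_n$ and contributes a factor $1/a$. With weight $1-\ell/a$, this wait is followed by no count and by a record of $n-1$ atoms, which itself starts with a wait of rate $\ell\lambda_n$. With weight $\ell/a$, it is followed by a count with probability $\eta$ and, by induction, by a record of $n-2$ atoms.

In both cases the record thus consists of a wait, a count with probability $\eta$, and a record of $n-2$ atoms. In units of $1/\lambda_n$, the combined wait has the Laplace transform
\[
\frac a{a+\omega}\Big[\Big(1-\frac\ell a\Big)\frac\ell{\ell+\omega}+\frac\ell a\Big]=\frac\ell{\ell+\omega}.
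\]
It is therefore exponential with rate $\lambda_{n-1}$, which proves Eq.~(\ref{eq:shift}).

In particular $\av{W_n}=1$. Since $\av{e^{2(1-a)E_n}}=1/(2a-1)$, the variances $I_n=\mathrm{Var}\,W_n$ obey
\begin{equation}\label{eq:I}
I_n=\frac{(a_n-1)^2+(a_n-\ell_n)^2\eta/r+\ell_n^2I_{n-1}}{2a_n-1},
\end{equation}
with $I_1=\eta/r$. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{eq:CR}
\big(\av f_N-\av f_{N-1}\big)^2\le I_N\,\mathrm{Var}_Nf .
\end{equation}
This holds for every $N$ and for arbitrary rates $\lambda_n$. For independent atoms, the choice $a_n=1$ gives $I_N=\eta/rN$ and recovers Eq.~(\ref{eq:binom}) as the limit for unbiased estimators.

For the power law, put $J=1/F_\alpha$ and $h=r(\alpha+J)$. Choose $a_n=1+(h-\alpha)/n$, except that $a_n=1$ for the finitely many $n$ where this would not exceed $1/2$. Equation~(\ref{eq:Q}) implies
\[
(h-\alpha)^2+h^2\eta/r=rJ^2+\eta\alpha^2=(2h-1)J ,
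\]
so that $2h>1$. With $\ell_n=1-\alpha/n+O(n^{-2})$, Eq.~(\ref{eq:I}) becomes
\[
I_n=\Big[1-\frac{2h}n+O(n^{-2})\Big]I_{n-1}+\frac{(2h-1)J}{n^2}+O(n^{-3}).
\]
The difference $\Delta_n=nI_n-J$ then satisfies
\[
\Delta_n=\Big[1-\frac{2h-1}n+O(n^{-2})\Big]\Delta_{n-1}+O(n^{-2}).
\]
The product of the brackets tends to zero and the added terms are summable. Hence $\Delta_n\to0$, that is, $NI_N\to1/F_\alpha$.

Suppose that an estimator $f$ had a mean square error of at most $F'N$ for all large $N$, with $F'<F_\alpha$. By Eq.~(\ref{eq:CR}), its mean would increase per atom by at most $(F'NI_N)^{1/2}\to(F'/F_\alpha)^{1/2}<1$. Its bias would then grow linearly with $N$, contradicting the assumed error. Equation~(\ref{eq:Fa}) is therefore optimal, and the threshold in Eq.~(\ref{eq:thr}) is sharp.

\section{Discussion}

Table~\ref{tab} evaluates our bounds for two published efficiencies. With a perfect clock, the 47.8\% detector has a smaller variance than conventional counting at 99.1\% for all $N\ge252$. With failing cycles its variance per atom remains the smaller one as long as $1-p\le0.9\%$. By Eq.~(\ref{eq:add}), the 99.1\% detector is itself improved at large $N$ for any $p$.

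\begin{table}[b]
\caption{Counting variance for $N=300$. The last two columns are upper bounds from Eq.~(\ref{eq:main}) for assumed values of $p$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Efficiency & Eq.~(\ref{eq:binom}) & $p=0.99$ & $p=1$\\
\hline
47.8\% \cite{stibor} & 328 & 5.26 & 2.29\\
99.1\% \cite{henkel} & 2.72 & 1.44 & 0.0092
\end{tabular}
\end{ruledtabular}
\end{table}

The clock also relaxes the demands on calibration. An error of 2.6 percentage points in $\eta=47.8\%$ shifts $K/\eta$ by about 5\% of $N$, but shifts $L+r/\eta$ by only about 0.1 atoms. The efficiency may even drift. If each ion is counted with probability at least $\eta_0$, given the earlier counts, then a perfect clock gives $L\le N\le L+m$ with probability at least $1-(1-\eta_0)^{m+1}$. For $p<1$ some sensitivity returns. If the estimator is built from the values $\eta'$, $p'$ and $q'$, Eq.~(\ref{eq:inc}) gives a bias per atom of $(1-q')(\eta-\eta')+q'(1/p-1/p')$. Similarly, Eq.~(\ref{eq:est2}) needs $\gamma$ and $\eta$ with relative errors small compared with $N^{-1/2}$.

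Other faults enter additively. Let $X_1$ be the number of cycles before the last count that remove no atom by ionization. Let $X_2$ be the number of atoms that are lost from the trap or leave as additional ions through a failure of the blockade. If $M$ now denotes the number of ionizing cycles after the last count, then $N=L+M-X_1+X_2$ exactly. We still have $P(M\ge m)\le r^m$, so that
\[
\|L-N\|\le\frac{\sqrt{r(1+r)}}\eta+\|X_1-X_2\| .
\]
For an otherwise perfect clock with cycle time $t_c$ and loss rate $\Gamma$ per atom, $\av{X_2}\le\Gamma t_cN(N+1)/2$. This is below 0.05 for $t_c=10~\mu$s, $\Gamma=0.1$~s$^{-1}$ and $N=300$.

Dark counts, with probability $d$ per cycle, are handled by stopping after $g$ consecutive empty cycles. For a perfect clock this alters $L$ only if $g$ successive ions are missed, or if a dark count occurs within $g$ cycles of the last true count. The probability is at most $Nr^g+gd$, which is $1.3\times10^{-3}$ for $\eta=47.8\%$, $N=300$, $g=20$ and $d=3\times10^{-5}$.

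The results rest on the models of Sec.~II. Blockade restricts a sample to a few micrometers and a few hundred atoms \cite{petrosyan}. Rydberg decay, atomic motion and the finite sweep range will make $p$ smaller than one, and we have not calculated $p$ for a specific apparatus. The Thomas-Fermi exponents are idealizations that fail for the last atoms of a condensate. Finally, an isolated atom is still detected only with probability $\eta$. Raising that probability needs a better detector or amplification by auxiliary atoms \cite{schmidt,vaknin}.

\section{Conclusions}

We have shown that the binomial limit of ion counting, and with it the 50\% threshold, belongs to independent ionization and can be overcome with a given detector. Removing one atom per cycle bounds the variance by $(1-\eta)/\eta^2$ for all atom numbers and calibrates the detector in the same runs. With unreliable cycles the optimal variance per atom is $F_p$, which is sub-Poissonian at any efficiency. With continuous ionization at a power law rate it is $F_\alpha$, and the threshold falls to $2\alpha/(1+\alpha)^2$. Within these models, the efficiency measured in Ref.~\cite{stibor} already suffices for number squeezing measurements, and with a perfect clock it gives an uncertainty of 1.5 atoms.

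\end{document}
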